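# The energy of the large spectrum without Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkredov proved that every set of large Fourier coefficients of a subset of $\mathbb Z_N$ has large additive energy. The simplest proof we know of in the literature aligns the phases of the coefficients, applies Hölder's inequality, and expands a moment. We give a proof that uses only the expansion and the inequality $t\le 1+t^{2k}$. We also deduce Shkredov's extension to systems of equations without Gowers norms, and determine a sharp form of the bound and its equality cases.

## 1. The theorem and previous work

Write $\mathbb Z_N=\mathbb Z/N\mathbb Z$ and $\omega=e^{2\pi i/N}$. Throughout, $A\subseteq\mathbb Z_N$ has size $\delta N$, and $0<\alpha\le\delta$. Put
$$
\widehat A(r)=\sum_{x\in A}\omega^{rx},\qquad
\mathcal R_\alpha=\{r\in\mathbb Z_N:|\widehat A(r)|\ge\alpha N\}.
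$$
For $B\subseteq\mathbb Z_N$, let $T_k(B)$ be the number of solutions of
$$
r_1+\dots+r_k=s_1+\dots+s_k,\qquad r_i,s_i\in B.
$$

The main theorem of [1] (Theorem 1.5 there) states that, for every integer $k\ge2$ and every $B\subseteq\mathcal R_\alpha\setminus\{0\}$,
$$
T_k(B)\ge\delta\left(\frac{\alpha|B|}{4\delta}\right)^{2k}. \tag{S}
$$

The original proof uses a dyadic decomposition of the spectrum, a convolution identity for $\widehat A$, Parseval's identity, and the inequalities of Cauchy–Schwarz and Hölder. Shkredov [2] later gave a much shorter proof, which also removes the $4$ from (S). Bloom [3, Lemma 4.1] generalised that proof to weights. It is now the standard argument (see also [4]), and we reproduce it in Section 3 for comparison.

The main contribution of this note is the proof of the following statement, which contains (S) for all values of the parameters.

**Theorem 1.** *For every integer $k\ge1$ and every $B\subseteq\mathcal R_\alpha$,*
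$$
T_k(B)\ge\delta\left(\frac{\alpha|B|}{2\delta}\right)^{2k}.
$$

The inequality itself is known from [2]. What is new is that the proof needs no choice of phases and no form of the Hölder, Jensen or Cauchy–Schwarz inequality. Section 2 is the entire proof. Sections 4 and 5 contain the two supplementary results, which we have not seen in the literature.

## 2. The proof

We may assume $B\neq\emptyset$. Define
$$
g(x)=\sum_{r\in B}c_r\,\omega^{rx},\qquad c_r=\frac{2|A|}{|B|\,\widehat A(r)}.
$$
Each of the $|B|$ terms of $g$ has sum $2|A|/|B|$ over $A$. Every $t\ge0$ satisfies $t\le1$ or $t\le t^{2k}$, so $|g|\le1+|g|^{2k}$. Hence
$$
2|A|=\sum_{x\in A}g(x)\le|A|+\sum_{x\in\mathbb Z_N}|g(x)|^{2k}. \tag{1}
$$
Now multiply out $|g|^{2k}=g^k\,\overline g^{\,k}$. The sum $\sum_{x\in\mathbb Z_N}\omega^{ux}$ is $N$ for $u=0$ and is $0$ otherwise, and $|c_r|\le2\delta/(\alpha|B|)$. Therefore
$$
\frac1N\sum_{x\in\mathbb Z_N}|g(x)|^{2k}
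=\sum_{\substack{r_i,s_i\in B\\ r_1+\dots+r_k=s_1+\dots+s_k}}
c_{r_1}\cdots c_{r_k}\,\overline{c_{s_1}\cdots c_{s_k}}
\;\le\;T_k(B)\left(\frac{2\delta}{\alpha|B|}\right)^{2k}. \tag{2}
$$
By (1), the left side of (2) is at least $|A|/N=\delta$. ∎

The same proof works in any finite abelian group, with characters in place of $x\mapsto\omega^{rx}$.

## 3. Comparison with the standard proof

The standard proof [2, 3] chooses numbers $u_r$ of modulus one with $u_r\widehat A(r)=|\widehat A(r)|$, sets $h(x)=\sum_{r\in B}u_r\omega^{rx}$, and argues that
$$
\begin{aligned}
\alpha N|B|&\le\sum_{r\in B}|\widehat A(r)|=\sum_{x\in A}h(x)\\
&\le|A|^{1-\frac1{2k}}\Big(\sum_x|h(x)|^{2k}\Big)^{\frac1{2k}}
\le|A|^{1-\frac1{2k}}\big(N\,T_k(B)\big)^{\frac1{2k}}.
\end{aligned}
$$
The last step is an expansion like (2). Our proof makes two changes.

1. **Reciprocals replace the phase alignment.** Dividing by $\widehat A(r)$ makes the mean of $g$ on $A$ exactly $2$, so there is no correlation to estimate from below. The hypothesis on $B$ serves only to bound the coefficients of $g$.

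2. **A two-case observation replaces Hölder's inequality.** The points of $A$ where $|g|\le1$ supply at most half of the total $2|A|$. At the other points, raising $|g|$ to a power only increases it. No conjugate exponents, roots or convexity are involved.

The standard proof is already short, so the saving is mainly in the tools used rather than in length. The overall plan, to estimate a moment of a polynomial with frequencies in $B$, is Shkredov's. The expansion (2) is the observation of Hardy and Littlewood [5] on majorants for even exponents. Splitting a function at a fixed height is a classical device, and $g$ corresponds to the weight $1/|\widehat A|$ in Bloom's formulation.

Avoiding convexity costs the factor $2$ in Theorem 1. This is better than the $4$ in (S), but [2] has no such factor. Section 5 shows that, if convexity is allowed, the same $g$ gives a bound strictly stronger than that of [2] under the hypotheses of (S).

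## 4. Systems of equations

Theorem 3.1 of [1] extends (S) to a system of equations, and is proved there using Gowers norms. The system, as written out in that proof, is as follows. Fix $k\ge1$ and $d\ge0$. The unknowns are $r_{v,i}\in B$, for $v\in\{0,1\}^d$ and $1\le i\le2k$. With
$$
L_v=\sum_{i=1}^k r_{v,i}-\sum_{i=k+1}^{2k}r_{v,i},
$$
the equations are
$$
\sum_vL_v=0,\qquad\sum_{v:\,v_j=1}L_v=0\quad(1\le j\le d). \tag{3}
$$

**Corollary 2.** *If $B\subseteq\mathcal R_\alpha$, then (3) has at least $\big(\delta\,(\alpha|B|/(2\delta))^{2k}\big)^{2^d}$ solutions.*

*Proof.* The system holds whenever every $L_v$ is zero. The $2^d$ forms $L_v$ involve disjoint sets of unknowns, so this happens in exactly $T_k(B)^{2^d}$ ways. Apply Theorem 1. ∎

This contains [1, Theorem 3.1], which has $4\delta$ in place of $2\delta$.

## 5. A sharp form

Theorem 1 does not need Shkredov's hypothesis $0\notin B$. Using it gives an extra term. For a subgroup $H\le\mathbb Z_N$, write $H^\perp=\{r:\omega^{rx}=1\text{ for all }x\in H\}$.

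**Theorem 3.** *Let $k\ge1$, and let $B\subseteq\mathcal R_\alpha\setminus\{0\}$ be nonempty. Then $\delta<1$ and*
$$
T_k(B)\ge(\alpha|B|)^{2k}\Big(\delta^{1-2k}+(1-\delta)^{1-2k}\Big). \tag{4}
$$
*For $k\ge2$, equality holds if and only if there is a proper subgroup $H$ such that $A$ or its complement is a coset of $H$, $B=H^\perp\setminus\{0\}$, and $\alpha=|H|/N$.*

The first term of (4) alone is the bound of [2].

*Proof.* If $\delta=1$, then $\widehat A$ vanishes away from $0$, contrary to $B\ne\emptyset$. So $\delta<1$.

Take $g$ as in Section 2. Since $0\notin B$, we have $\sum_xg(x)=0$. Thus $g$ has mean $2$ on $A$ and mean $-2\delta/(1-\delta)$ on the complement. Convexity of $z\mapsto|z|^{2k}$, applied on each of these two sets, gives
$$
\frac1N\sum_x|g(x)|^{2k}\ge\delta\,2^{2k}+(1-\delta)\left(\frac{2\delta}{1-\delta}\right)^{2k}. \tag{5}
$$
Together with (2), this proves (4).

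*The listed examples give equality.* Let $H$ have index $b+1\ge2$, and let $B=H^\perp\setminus\{0\}$, so that $|B|=b$. The sum $\sum_{r\in B}\omega^{rx}$ equals $b$ on $H$ and $-1$ elsewhere. Expanding its $2k$-th moment as in (2) gives
$$
T_k(B)=\frac{b^{2k}+b}{b+1}. \tag{6}
$$
Suppose that $A$ or its complement is a coset of $H$. Then $|\widehat A|=|H|$ on $B$, and $\{\delta,1-\delta\}=\{\frac1{b+1},\frac b{b+1}\}$. With $\alpha=1/(b+1)$, the right side of (4) equals (6).

*There are no other cases.* Suppose equality holds in (4) for some $k\ge2$. Then it holds in both (2) and (5). By strict convexity, $g$ is constant on $A$ and on its complement.

Put $m=2\delta/(\alpha|B|)$. Equality in (2) forces every term of the middle sum to equal $m^{2k}$. Taking all the variables equal gives $|c_r|=m$. Taking $r_i=s_i$ for $i>2$ then gives
$$
c_{r_1}c_{r_2}=c_{s_1}c_{s_2}\quad\text{whenever }r_1+r_2=s_1+s_2. \tag{7}
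$$
Consequently (2) and (5), and hence (4), are also equalities with $k$ replaced by $1$ or $2$.

By (7), there is no cancellation when $g^2$ is multiplied out, so its set of frequencies is exactly $B+B$. Since $g$ takes only two values, $g^2$ is a linear combination of $g$ and $1$. Hence $B+B\subseteq B\cup\{0\}$. So $B\cup\{0\}$ is a nontrivial subgroup, which we write as $H^\perp$ with $H$ proper. The function $g$ is $H$-periodic, so $A=\{x:g(x)=2\}$ is a union of cosets of $H$.

Let $b=|B|$ and $w=\delta(1-\delta)$. By (6), the equalities in (4) for $k=1$ and $k=2$ read
$$
b=\frac{(\alpha b)^2}{w},\qquad
b(b^2-b+1)=(\alpha b)^4\,\frac{1-3w}{w^3}.
$$
Substituting the first into the second gives $b-1+1/b=1/w-3$, that is, $w=b/(b+1)^2$. Therefore $\delta\in\{\frac1{b+1},\frac b{b+1}\}$ and $\alpha=\frac1{b+1}$. Since $H$ has index $b+1$, either $A$ or its complement is a single coset of $H$. ∎
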